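# Plücker relations for all spherical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirivì and Maffei showed that, under six hypotheses, the coordinate ring of a spherical homogeneous space inherits a standard monomial theory and straightening relations from a Kac–Moody flag variety. We obtain such a description with no hypotheses, for every spherical variety and even for every affine $G$-scheme of finite type. In the spherical case the ring degenerates to the coordinate ring of a union of Richardson varieties. We prove that unions and non-minimal generators cannot be avoided in general. For free weight monoids we also give a multihomogeneous version with minimal generators.

## 1. Introduction

Let $k$ be algebraically closed of characteristic zero. Let $G$ be semisimple and simply connected, with maximal torus and Borel subgroup $T\subset B$, simple roots $\Delta$, Weyl group $W$ and longest element $w_0$. Write $V_\lambda$ for the simple module of highest weight $\lambda$.

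A *$G$-algebra* is a nonzero finitely generated commutative $k$-algebra with a rational $G$-action. For a spherical variety $X$, the ring $k[X]=\bigoplus_{\lambda\in\Omega}V_\lambda^*$ is a $G$-algebra. Its *weight monoid* $\Omega$ is the intersection of a lattice with a rational polyhedral cone.

Let $\leftarrow$ be a transitive antisymmetric relation, not necessarily reflexive, on a set of generators of an algebra. A monomial is *standard* if it can be written $f_1\cdots f_n$ with $f_1\leftarrow\dots\leftarrow f_n$. Two generators $f,f'$, possibly equal, are *incomparable* if $ff'$ is not standard. We have a *standard monomial theory* (SMT) if the standard monomials form a basis. *Straightening relations* are relations, one for each incomparable pair, with leading term $ff'$ for a fixed monomial order. They form a Gröbner basis of the ideal of relations.

A *Kac–Moody extension* of $G$ is a symmetrizable Kac–Moody group $K$ in which $G$ is the semisimple part of a standard Levi subgroup. The homogeneous coordinate ring $\Gamma$ of a flag variety $\mathcal F\subset\mathbb P(L(\Lambda))$ of $K$ has Littelmann's SMT, with set of generators $\mathbb F$. Its straightening relations $R_{f,f'}$ are the *Plücker relations*.

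### Previous results

The main theorem of Chirivì and Maffei [CM, §4] treats a spherical $G/H$ under hypotheses Hp1–Hp6:

- Hp1 says that $\Omega$ is free, with basis $\varepsilon_1,\dots,\varepsilon_\ell$.
- Hp2 asks for a "ridge" Richardson variety whose coordinate ring is isomorphic to $k[G/H]$ as a graded $G$-module.
- Hp3–Hp6 ask for an equivariant homomorphism $\Gamma\to k[G/H]$ and several compatibilities.

The conclusion is an SMT on a basis of $\bigoplus V_{\varepsilon_i}^*$. Its straightening relations come from the Plücker relations, by substituting polynomials for the unused coordinates. There is also a two-step degeneration to the Richardson variety.

The hypotheses were verified for certain symmetric varieties of restricted type $A,B,C,BC$ [CLM]. They were also verified for the generic model varieties of $SL_n$, $SO_{2n+1}$, $Sp_{2n}$, and for one further family [CM]. I know of no later extension of this reduction to Plücker relations.

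Other methods apply more widely but give different conclusions. Affine spherical varieties have horospherical and toric degenerations [Po, AB]. Bravi, Chirivì, Gandini and Maffei [BCGM] lift standard monomials from multicones over flag varieties of $G$ to Cox rings of wonderful varieties. They use a more general notion of standardness, which need not be a condition on pairs. Müller [Mü] studies, for multicones over Schubert varieties, when standardness can be checked on consecutive factors.

### New results

**Theorem A.** *Let $A$ be any $G$-algebra. There are a Kac–Moody extension of $G$, a flag variety $\mathcal F\subset\mathbb P(L(\Lambda))$, a $G$-equivariant algebra homomorphism $\varphi:\Gamma\to A$ and a finite set $\mathbb F_0\subset\mathbb F$ with the following properties.*

1. *$\varphi$ maps the standard monomials in $\mathbb F_0$ bijectively onto a basis of $A$.*
2. *In the Plücker relations $R_{f,f'}$ with $f,f'\in\mathbb F_0$, replace each coordinate $g\notin\mathbb F_0$ by the polynomial $F_g$ defined in (3) below. The results are straightening relations for $A$.*
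3. *There is a $G$-stable filtration of $A$ with $\operatorname{gr}A\cong\Gamma/(\mathbb F\setminus\mathbb F_0)$ as $G$-algebras. Thus $A$ degenerates to this ring flatly, equivariantly and in one step.*
4. *If $A=k[X]$ with $X$ spherical, one can arrange that $\operatorname{gr}A$ is the reduced homogeneous coordinate ring of a finite union of Richardson varieties, and that every $G$-stable radical ideal of $A$ is spanned by a subset of the basis.*

*Moreover, $\mathcal F$ can be taken to be a Grassmannian, with $\Lambda$ a fundamental weight.*

So all six hypotheses are removed, and in parts 1–3 so is sphericity. In particular, model varieties and symmetric varieties of all types are covered. The price is a larger set of generators and, in general, a reducible special fibre. The next two theorems examine this price.

For dominant weights $\varepsilon_1,\dots,\varepsilon_\ell$ put $\Delta_i=\{\alpha\in\Delta:\langle\varepsilon_i,\alpha^\vee\rangle>0\}$. Call the sequence *separated* if, for all $i<j<k$, every path in the Dynkin diagram from $\Delta_i$ to $\Delta_k$ meets $\Delta_j$. A path may consist of one node.

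**Theorem B.** *Let $X$ be spherical with $\Omega$ free on $\varepsilon_1,\dots,\varepsilon_\ell$. Take as generators of $k[X]$ Littelmann's bases of the $V_{\varepsilon_i}^*$.*

1. *The ideal of relations is generated by multihomogeneous Plücker quadrics of a flag variety of a Kac–Moody extension, after the substitution $g\mapsto F_g$. The ring $k[X]$ degenerates to the multihomogeneous coordinate ring of a single Richardson variety.*
2. *If the sequence $(\varepsilon_i)$ is separated, these generators carry an SMT whose straightening relations are such substituted quadrics.*
3. *Hypotheses Hp1 and Hp2 imply that $(\varepsilon_i)$ is separated.*

Separation is automatic for $\ell\le2$. It also holds for all model varieties of simply connected groups of types $A,B,C,F_4,G_2$, whereas Hp2 fails for $F_4$ (§5). The basis in Theorem B is the one given by the lifting method of [BCGM]. What is new there is the Plücker origin of the relations. ([CM] also ask that the monomial order refine $\leftarrow$. This holds in Theorem A and is not claimed in Theorem B.)

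**Theorem C.** *Let $\varepsilon_1,\dots,\varepsilon_\ell$ be linearly independent dominant weights admitting no separated ordering. Let $Y\subset\bigoplus V_{\varepsilon_i}$ be the orbit closure of the sum of the highest weight vectors. For example, $k[Y]=k[G/U]$, with $G$ of type $D_n$ ($n\ge4$) or $E_n$ and $U$ maximal unipotent.*

*Let $R\subset\mathcal F\subset\mathbb P(L(\Lambda))$ be a $G$-stable finite union of Richardson varieties, for any Kac–Moody extension. Suppose its homogeneous coordinate ring $\Gamma_R$ is isomorphic as a $G$-algebra to $\operatorname{gr}k[Y]$ for some $G$-stable $\mathbb N$-filtration. Then $R$ is reducible, and the degree one part of $\Gamma_R$ is not $\bigoplus V_{\varepsilon_i}^*$.*

So both concessions in Theorem A are necessary, even under Hp1.

Adding nodes to the Dynkin diagram and exponentiating are ideas from [CLM, CM]. Filtering by highest weights is from [Po]. The new step is to add one node for each generator of the algebra of highest weight vectors, with no edges between the new nodes. Littelmann's standard monomials then detect membership in an arbitrary monomial ideal (Lemma 3). Indexing generators by subsets, and the path condition, have parallels for multicones in [Mü].

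## 2. Littelmann's theory

Let $\mathcal F=K/Q\subset\mathbb P(L(\Lambda))$ and $\Gamma=\bigoplus_{n\ge0}L(n\Lambda)^*$, with restricted duals. Write $X_w$ and $X^w$ for the Schubert and opposite Schubert varieties. A Richardson variety is a nonempty intersection $X_w\cap X^{w'}$.

An LS path $\pi$ of shape $\Lambda$ consists of a Bruhat chain $\tau_1<\dots<\tau_r$ in $W_K/W_Q$, called its *directions*, and positive rationals $t_j$ of sum $1$, subject to integrality conditions. The basis $\mathbb F=\{p_\pi\}$ of $L(\Lambda)^*$ is indexed by these paths, and $p_\pi$ has weight $-\sum t_j\tau_j\Lambda$. One puts $p_\pi\leftarrow p_{\pi'}$ if every direction of $\pi$ is at most every direction of $\pi'$. Let $f_0$ correspond to the path whose only direction is the identity coset.

We use the following results of [Li, C1], summarized in [CM, §3.1].

**(L1)** The standard monomials form a basis of $\Gamma$. For $S=X_w$, let $\mathbb F_S$ be the set of $p_\pi$ with all directions $\le w$. The homogeneous ideal $I(S)$ is spanned by the standard monomials having a factor outside $\mathbb F_S$.

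**(L2)** There is a monomial order $<_t$ refining $\leftarrow$ with the following property. For incomparable $f,f'$, the standard expansion $P_{f,f'}$ of $ff'$ involves only monomials $<_t ff'$. We put $R_{f,f'}=ff'-P_{f,f'}$.

## 3. The construction

### 3.1. Data attached to $A$

We may assume $A\neq k$. Let $U^-$ be the unipotent radical of the opposite Borel subgroup. The algebra $A^{U^-}$ is finitely generated [Gr, Theorem 9.4]. Choose nonzero generators $y_1,\dots,y_\ell$ of $T$-weights $-\varepsilon_1,\dots,-\varepsilon_\ell$. The $\varepsilon_i$ are dominant. For $a\in\mathbb N^\ell$ put $\varepsilon(a)=\sum a_i\varepsilon_i$. Let $e_i$ be the unit vectors and $\mathbf 1_J=\sum_{i\in J}e_i$.

Fix a term order $<$ on $\mathbb N^\ell$. Let $D$ be the set of $a$ such that $y^a$ is not a linear combination of the $y^b$ with $b<a$. Then $(y^a)_{a\in D}$ is a basis of $A^{U^-}$.

The complement of $D$ is stable under adding elements of $\mathbb N^\ell$. It has finitely many componentwise minimal elements. Let $d\ge1$ bound all their coordinates. Taking minima componentwise, we have
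$$a\in D\iff\min(a,d)\in D.\tag{1}$$

Put $h(a)=\langle\varepsilon(a),2\rho^\vee\rangle\in\mathbb N$, where $2\rho^\vee$ is the sum of the positive coroots. Define a term order $\prec$ by comparing $h$ first and breaking ties by $<$.

Let $V_i=V_{\varepsilon_i}$, with highest weight vector $\xi_i$, and let $V=\bigoplus V_i$. The ring $k[V]$ is $\mathbb N^\ell$-graded, and
$$k[V]_a=E_a\oplus N_a .$$
Here $E_a\cong V_{\varepsilon(a)}^*$ is the Cartan component. The complement $N_a$ is a sum of modules $V_\mu^*$ with $\mu$ strictly below $\varepsilon(a)$ in the dominance order. The sum $N=\bigoplus N_a$ is the ideal of the multicone $Y=G\cdot\bigoplus k\xi_i$.

Let $q:k[V]\to A$ be the equivariant homomorphism sending a lowest weight vector of $V_i^*$ to $y_i$. The restriction
$$q:\bigoplus_{a\in D}E_a\longrightarrow A\tag{2}$$
is bijective, because it is bijective on $U^-$-invariants. Put $A_{\prec a}=\bigoplus_{b\in D,\,b\prec a}q(E_b)$.

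**Lemma 1.** *We have $q(N_a)\subset A_{\prec a}$ for all $a$, and $q(E_a)\subset A_{\prec a}$ for $a\notin D$.*

*Proof.* A summand $V_\mu^*$ of $N_a$ maps into the sum of the $q(E_b)$ with $b\in D$ and $\varepsilon(b)=\mu$. For these, $h(b)<h(a)$.

If $a\notin D$, then $y^a$ is a combination of elements $y^b$ of the same weight with $b\in D$ and $b<a$. These $b$ satisfy $b\prec a$, and $y^a$ generates the $G$-module $q(E_a)$. ∎

### 3.2. The group $K$ and the map $\varphi$

Scale the invariant form so that $(\alpha,\alpha)\in2\mathbb Z_{>0}$ for $\alpha\in\Delta$. Add simple roots $\beta_1,\dots,\beta_\ell$ with
$$(\beta_i,\beta_j)=2\delta_{ij},\qquad(\beta_i,\alpha)=-(\varepsilon_i,\alpha).$$
The new off-diagonal Cartan entries are $0$, $-\langle\varepsilon_i,\alpha^\vee\rangle$ and $-(\varepsilon_i,\alpha)$. They are nonpositive integers, so we obtain a Kac–Moody extension $K$. Let $Q$ be the standard parabolic subgroup given by $\Delta$.

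The Chevalley generator of weight $-\beta_i$ is a highest weight vector for $G$, of weight $\varepsilon_i$. By integrability it generates a copy of $V_i$. We identify this generator with $\xi_i$, so that $V\subset\operatorname{Lie}K$.

Let $\Lambda_i$ be a fundamental weight for $\beta_i$. For $\lambda\in\sum\mathbb N\Lambda_i$, the highest weight vector $v_\lambda\in L(\lambda)$ is fixed by $G$. The multihomogeneous coordinate ring of $K/Q$ is $\widetilde\Gamma=\bigoplus_\lambda L(\lambda)^*$. Its product is dual to the embeddings given by $v_{\lambda+\mu}\mapsto v_\lambda\otimes v_\mu$.

A vector of $L(\lambda)$ whose weight lies in $\lambda-\sum a_i\beta_i-\mathbb N\Delta$ is said to have *depth* $a$. We use the same word for weights and for dual vectors. Depth is a $G$-stable grading of $\widetilde\Gamma$.

For $f\in L(\lambda)^*$ and $z\in V$ define
$$\Phi(f)(z)=f(e^zv_\lambda)=\sum_{j\ge0}\frac{f(z^jv_\lambda)}{j!}.$$
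Since $V_i$ raises depth by $e_i$, the sum is finite, and $\Phi$ sends elements of depth $a$ into $k[V]_a$. We have $e^z(v_\lambda\otimes v_\mu)=e^zv_\lambda\otimes e^zv_\mu$, and $ge^zv_\lambda=e^{gz}v_\lambda$ for $g\in G$. Hence $\Phi:\widetilde\Gamma\to k[V]$ is an equivariant algebra homomorphism.

Put $\varphi=q\circ\Phi$. For $g\in\widetilde\Gamma$, use (2) to define $F_g$ by
$$F_g\in\bigoplus_{b\in D}E_b,\qquad q(F_g)=\varphi(g).\tag{3}$$
When $A$ is multiplicity free, the map $g\mapsto F_g$ is determined on each simple $G$-submodule by one scalar, as in [CM].

### 3.3. The Schubert variety

For Theorem A take $\Lambda=d\sum\Lambda_i$, so that $\Gamma\subset\widetilde\Gamma$. Normalize $v=v_\Lambda$ by $f_0(v)=1$. Then $\Phi(f_0)=1$. Let $\Gamma_{n,a}$ be the part of degree $n$ and depth $a$. Let $\overline\Phi:\Gamma_{n,a}\to E_a$ be $\Phi$ followed by the projection along $N_a$.

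The reflections $s_i=s_{\beta_i}$ commute, as do the corresponding subgroups $SL_2$. Put $s_J=\prod_{i\in J}s_i$ and $c=s_1\cdots s_\ell$. The variety $X_{s_J}\cong(\mathbb P^1)^J$ is the closure of the set of points $[e^zv]$ with $z\in\bigoplus_{i\in J}k\xi_i$. Also $G\cdot X_{s_J}=Q\cdot X_{s_J}=X_{w_0s_J}$. Set
$$S=X_{w_0c},\qquad\Gamma_S=\Gamma/I(S).$$

**Lemma 2.** *The kernel of $\overline\Phi:\Gamma_{n,a}\to E_a$ is $I(S)\cap\Gamma_{n,a}$. The map is onto if all $a_i\le nd$.*

*Proof.* The points $[e^zv]$ with $z\in Y$ are dense in $S$. So $f\in\Gamma_{n,a}$ vanishes on $S$ exactly when $\Phi(f)$ vanishes on $Y$, that is, when $\Phi(f)\in N_a$.

The depth $a$ component of $\exp(\sum t_i\xi_i)v_{n\Lambda}$ is $t^a\xi^av_{n\Lambda}/a!$. By $\mathfrak{sl}_2$-theory, $\xi^av_{n\Lambda}\ne0$ when all $a_i\le nd$. In that case $\overline\Phi\neq0$, and $E_a$ is simple. ∎

Write $a(f)$ for the depth of $f\in\mathbb F$, and define the finite set
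$$\mathbb F_0=\{f\in\mathbb F_S: a(f)\in D\setminus\{0\}\}.$$
Let $\mathcal M_a$ be the set of standard monomials of depth $a$ in $\mathbb F_S\setminus\{f_0\}$.

**Lemma 3.** *All elements of $\mathcal M_a$ have degree $n(a)=\lceil\max_i a_i/d\rceil$, and $\overline\Phi$ maps $\mathcal M_a$ bijectively onto a basis of $E_a$. The set of standard monomials in $\mathbb F_0$ is $\bigsqcup_{a\in D}\mathcal M_a$.*

*Proof.* By the subword property, each direction $\tau\le w_0c$ is represented by some $us_J$ with $u\in W$. The weight $\tau\Lambda=u(\Lambda-d\sum_{i\in J}\beta_i)$ has depth $d\mathbf 1_J$. If $\tau\le\tau'$, then $\tau\Lambda-\tau'\Lambda$ is a sum of positive roots, so $J\subset J'$.

For $f\in\mathbb F_S$, the depth $a(f)$ is a weighted average of the vectors $d\mathbf 1_J$ of its directions. So $a(f)\in[0,d]^\ell$, and only $f_0$ has depth zero. Moreover, for $f,f'\in\mathbb F_S$,
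$$f\leftarrow f'\ \text{ and }\ a(f)_i>0\quad\Longrightarrow\quad a(f')_i=d.\tag{4}$$
Indeed, some direction of $f$ has $i\in J$, hence all directions of $f'$ do.

Let $f_1\leftarrow\dots\leftarrow f_n$ in $\mathbb F_S$ have total depth $a$. By (4), the sequence $a(f_n)_i,\dots,a(f_1)_i$ has the form $d,\dots,d,r,0,\dots,0$. Thus $a(f_n)=\min(a,d)$, and exactly $n(a)$ factors differ from $f_0$.

It follows that $\mathcal M_a$ is the set of all standard monomials in $\mathbb F_S$ of degree $n(a)$ and depth $a$. By (L1) and Lemma 2, it maps to a basis of $E_a$.

If $a\in D$, the depths of all factors lie in $D$, being componentwise at most $a$. If $a\notin D$, then $a(f_n)\notin D$ by (1). This gives the last assertion. ∎

## 4. Proof of Theorem A

### Part 1: the basis

For $M\in\mathcal M_a$, Lemma 1 gives
$$\varphi(M)\equiv q(\overline\Phi(M))\pmod{A_{\prec a}}.\tag{5}$$
For $a\in D$, the right-hand sides form a basis of $q(E_a)$, by Lemma 3 and (2). Since $\prec$ is a well-order, this triangularity proves part 1.

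### Part 2: the relations

Let $k[u]=k[u_f:f\in\mathbb F_0]$, and define $\psi:k[u]\to A$ by $\psi(u_f)=\varphi(f)$.

If $e_i\in D$, then $\mathcal M_{e_i}\subset\mathbb F_0$, and $\Phi$ maps it to a basis of $V_i^*$. Identify $V_i^*$ with the span of the corresponding variables. A space $E_b$ with $b\in D$ involves only such indices $i$. So each $F_g$ becomes an element of $k[u]$ with $\psi(F_g)=\varphi(g)$.

Let $g\in\mathbb F\setminus(\mathbb F_0\cup\{f_0\})$. Either $g$ vanishes on $S$ or $a(g)\notin D$. In both cases Lemmas 1 and 2 give
$$F_g\in\bigoplus_{b\in D,\ b\prec a(g)}E_b.\tag{6}$$

Let $\mathbb F_1$ consist of the elements of $\mathbb F\setminus\mathbb F_0$ that occur in some $R_{f,f'}$ with $f,f'\in\mathbb F_0$, or in the expansion of a $G$-translate of an element of $\mathbb F_0$. This set is finite. So only finitely many pairs $b\prec a(g)$ occur in (6) with $g\in\mathbb F_1$.

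Finitely many inequalities of a term order are realized by a positive integer weight vector [St, Chapter 1]. After scaling it, we get $m\in\mathbb Z_{>0}^\ell$ with
$$m\cdot b+\textstyle\sum_i b_i\le m\cdot a(g)$$
for all these pairs. Put $\delta(f)=m\cdot a(f)+1$ for $f\in\mathbb F$, and give $u_f$ the degree $\delta(f)$. Then $E_b\subset k[u]$ has degree $m\cdot b+\sum b_i$. Therefore
$$\deg F_g<\delta(g)\qquad(g\in\mathbb F_1).\tag{7}$$
This includes $g=f_0$, since $F_{f_0}=1$.

For incomparable $f,f'\in\mathbb F_0$ write $R_{f,f'}=ff'-P^0-P^1$, where $P^0$ collects the terms with both factors in $\mathbb F_0$. Substitution gives
$$\widehat R_{f,f'}=u_fu_{f'}-P^0(u)-\widehat P^1(u)\in\ker\psi .$$
The relation $R_{f,f'}$ is quadratic and homogeneous for depth, hence homogeneous for $\delta$. So $P^0(u)$ has the same degree as $u_fu_{f'}$, while $\widehat P^1$ has smaller degree by (7).

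Order monomials by $\delta$-degree, breaking ties by $<_t$. This monomial order refines $\leftarrow$, by (4). By (L2), the leading term of $\widehat R_{f,f'}$ is $u_fu_{f'}$. This proves part 2.

Every nonstandard monomial is divisible by one of these leading terms. So, by part 1, the $\widehat R_{f,f'}$ form a Gröbner basis of $\ker\psi$.

### Part 3: the degeneration

Consider the $G$-stable ideal
$$\mathfrak a=I(S)+f_0\Gamma+\bigoplus_{n,\ a\notin D}\Gamma_{n,a}.$$
We have $f_0\leftarrow f$ for all $f\in\mathbb F_S$. So (L1) and Lemma 3 show that $\mathfrak a$ is spanned by the standard monomials having a factor outside $\mathbb F_0$. Thus $\mathfrak a=(\mathbb F\setminus\mathbb F_0)$, and the standard monomials in $\mathbb F_0$ form a basis of $\Gamma/\mathfrak a$.

Let $A^{(j)}$ be the image under $\psi$ of the polynomials of $\delta$-degree at most $j$. Our monomial order refines this degree, so the Gröbner basis gives
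$$\operatorname{gr}A=k[u]\big/\big(u_fu_{f'}-P^0(u)\big),$$
with the standard monomials as a basis. Hence $u_f\mapsto f$ defines an isomorphism $\operatorname{gr}A\to\Gamma/\mathfrak a$.

A $G$-translate of $f\in\mathbb F_0$ is a combination of elements of $\mathbb F_0\cup\mathbb F_1$ of the same depth. Those in $\mathbb F_1$ lie in $\mathfrak a$, and by (7) they map into $A^{(\delta(f)-1)}$. So the filtration is $G$-stable and the isomorphism is equivariant. The Rees algebra $\bigoplus_jA^{(j)}t^j$ is the required flat $G\times k^*$-equivariant family.

### Part 4: spherical varieties

We use the correspondence between unimodular triangulations and squarefree initial ideals [St, Chapter 8]. By projective toric resolution [CLS, Theorem 11.1.9], the cone of $\Omega$ has a unimodular subdivision whose maximal cones are the domains of linearity of a convex piecewise linear function $\theta$. After adding a linear function, $\theta$ is positive away from $0$.

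Let $\varepsilon_1,\dots,\varepsilon_\ell$ be the primitive generators of the rays. Let $\Sigma$ be the simplicial complex of index sets of cones. Choose nonzero $y_i\in A^{U^-}$ of weight $-\varepsilon_i$. They generate $A^{U^-}$, which is a domain with one-dimensional weight spaces.

Each $\lambda\in\Omega$ equals $\varepsilon(a)$ for a unique $a$ with support in $\Sigma$. Any other expression $\lambda=\varepsilon(b)$ satisfies
$$\sum b_i\theta(\varepsilon_i)>\theta(\lambda)=\sum a_i\theta(\varepsilon_i).$$
Choose $<$ to refine the weight vector $(\theta(\varepsilon_i))_i$. Then $D=\{a:\operatorname{supp}a\in\Sigma\}$, and we can take $d=1$.

*Reducedness.* By Lemma 3, $\Gamma/\mathfrak a$ is obtained from the domain $\Gamma_S$ by killing exactly the components whose bidegree $(n,a)$ lies outside $\{(\max_ia_i,a):a\in D\}$. This set is stable under multiplication by positive integers. So $\Gamma/\mathfrak a$ has no nonzero homogeneous nilpotents, and it is reduced.

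*The zero set.* A point of $S$ has the form $[g\prod_i(r_i+t_i\xi_i)v]$ with $g\in G$ and $(r_i,t_i)\neq(0,0)$. Put $J=\{i:t_i\ne0\}$. The component of depth $\mathbf 1_J$ is nonzero, and all nonzero components have depth at most $\mathbf 1_J$. So the coordinates of depth outside $D$ vanish at this point exactly when $J\in\Sigma$.

The zero set of $f_0$ in $\mathcal F$ is the complement of the big opposite cell, namely $\bigcup_iX^{s_i}$. Hence $\mathfrak a$ is the ideal of
$$R=\bigcup_{J\in\Sigma}\ \bigcup_{i\in J}\ X_{w_0s_J}\cap X^{s_i}.$$

*Stable ideals.* Let $\mathfrak p\subset A$ be a $G$-stable prime ideal, and let $I=\{i:y_i\notin\mathfrak p\}$. As $A$ is multiplicity free, $\mathfrak p$ is the sum of the $q(E_a)$ with $a\in D$ and $\operatorname{supp}a\not\subset I$. For these $a$ we have $\varphi(\mathcal M_a)\subset q(k[V]_a)\subset\mathfrak p$. The remaining basis elements are independent modulo $\mathfrak p$, by (5). So $\mathfrak p$ is spanned by a subset of the basis. Every $G$-stable radical ideal is an intersection of such primes, which proves part 4.

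### Passing to a Grassmannian

Add one more simple root $\gamma$, with $(\gamma,\gamma)=2$, $(\gamma,\beta_i)=-d$ and $(\gamma,\Delta)=0$. Use the Grassmannian of its fundamental weight $\widehat\Lambda$. Let $\hat v$ be the highest weight vector and $\hat f_0$ the corresponding coordinate. Depth still records the coefficients of the $\beta_i$.

The extremal vector $v$ of weight $s_\gamma\widehat\Lambda$ is a highest weight vector for $K$. It is fixed by $G$, and its weight takes the value $d$ on each $\beta_i^\vee$. Define $\Phi$ from this $v$ as before, and let $S$ be the closure of $\{[e^zv]:z\in Y\}$. Lemma 2 is unchanged.

The group $G$ and the subgroups $SL_2$ of the $\beta_i$ fix $\hat v$. So $\widehat S=X_{w_0cs_\gamma}$ is the cone over $S$ with vertex $[\hat v]$, and $I(S)=I(\widehat S)+(\hat f_0)$. Thus (L1) holds for $S$ with $\mathbb F_S=\mathbb F_{\widehat S}\setminus\{\hat f_0\}$.

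The directions on $\widehat S$ are the identity and the cosets $us_Js_\gamma$. The time a path spends outside the identity is the coefficient of $\gamma$ in $\widehat\Lambda-\sum t_j\tau_j\widehat\Lambda$, so it is $0$ or $1$. Paths in $\mathbb F_S$ therefore use only the directions $us_Js_\gamma$.

Let $f_0$ now denote the coordinate of the path with the single direction $s_\gamma$. Lemma 3 and the proofs above then apply unchanged. In part 4, $R$ becomes the union of the varieties $X_{w_0s_Js_\gamma}\cap X^{s_is_\gamma}$ for $i\in J\in\Sigma$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Apply §§3.1–3.2 to $A=k[X]$ and the basis $\varepsilon_1,\dots,\varepsilon_\ell$ of $\Omega$. Then $D=\mathbb N^\ell$.

### Part 1

The depth $e_i$ part of $L(\Lambda_i)$ is $V_i\cdot v_{\Lambda_i}\cong V_i$. Its depth $e_j$ part is zero for $j\ne i$. So $V_i^*\subset L(\Lambda_i)^*$, and $\Phi$ is the identity on this subspace. Let $f_{0,i}$ be the coordinate dual to $v_{\Lambda_i}$.

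The *multihomogeneous Plücker quadrics* are the elements of the kernels of the products $L(\Lambda_i)^*\otimes L(\Lambda_j)^*\to L(\Lambda_i+\Lambda_j)^*$.

**Lemma 4.** *For $p\in N_{e_i+e_j}\subset V_i^*\otimes V_j^*$ there is a Plücker quadric*
$$p-g\otimes f_{0,j}-f_{0,i}\otimes g',$$
*where $g$ and $g'$ depend linearly and $G$-equivariantly on $p$.*

*Proof.* We use the Casimir quadrics of Kostant and Kac–Peterson [KP]. Let $C=\sum x_r\otimes x^r$, summed over dual homogeneous bases of $\operatorname{Lie}K$. This operator on $L(\Lambda_i)\otimes L(\Lambda_j)$ commutes with $\operatorname{Lie}K$. It acts on the submodule $L(\Lambda_i+\Lambda_j)$ by the scalar $(\Lambda_i,\Lambda_j)$.

A vector of depth $e_i+e_j$ in this submodule has the form
$$\eta+\eta'\otimes v_{\Lambda_j}+v_{\Lambda_i}\otimes\eta'',\qquad\eta\in V_i\otimes V_j.$$
The $V_i\otimes V_j$ component of its eigenvalue equation reads
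$$\big(C_0-(\Lambda_i,\Lambda_j)\big)\eta=\phi'(\eta')+\phi''(\eta'').$$
Here $C_0$ is the part of $C$ coming from the Levi subalgebra, and $\phi',\phi''$ are $G$-equivariant linear maps.

On the Cartan component of $V_i\otimes V_j$, the operator $C_0$ acts by
$$(\Lambda_i-\beta_i,\Lambda_j-\beta_j)=(\Lambda_i,\Lambda_j).$$
On any other summand $V_\mu$, its eigenvalue differs from this by $\frac12(|\mu+\rho|^2-|\varepsilon_i+\varepsilon_j+\rho|^2)<0$, where $\rho$ is the half-sum of the positive roots of $G$.

So the non-Cartan part of $\eta$ is an equivariant linear function of $(\eta',\eta'')$. Since $p$ kills the Cartan component, we get $p(\eta)=g(\eta')+g'(\eta'')$ with $g,g'$ as required. ∎

Applying $\varphi$ shows that $\hat p=p-F_g-F_{g'}$ lies in $\ker q$. By equivariance, $F_g$ and $F_{g'}$ involve only components $E_b$ with $h(b)<h(e_i+e_j)$. So $p$ is the leading form of $\hat p$ for the positive grading $h$ of $k[V]$.

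The spaces $N_{e_i+e_j}$ generate the ideal $N$ [KR]. By induction on $h$, the space $\bigoplus E_a$ spans $k[V]$ modulo the ideal generated by the $\hat p$. By (2), this ideal is $\ker q$. For the filtration by $h$ we get $\operatorname{gr}A=k[V]/N=k[Y]$.

Finally, use the parametrization of $S=X_{w_0c}\subset K/Q$ from §4, with $d=1$. On $X^c$ all components of depth less than $(1,\dots,1)$ vanish, which forces all $r_i=0$. Conversely, the closed $B^-$-stable set $X^c$ contains the orbit $G\cdot cQ$, since $cQ$ is fixed by $B$. So the Richardson variety $X_{w_0c}\cap X^c$ equals $G\cdot cQ$. Its multicone in $\bigoplus L(\Lambda_i)$ is $G\cdot\bigoplus k\,\xi_iv_{\Lambda_i}\cong Y$. This proves part 1.

### Part 2

Let $W_j$ be the stabilizer of $\varepsilon_j$ in $W$. Consider a monomial in Littelmann's bases of the $V_j^*$, with factors listed by weakly increasing $j$. List the directions of each factor in increasing order. The monomial *has a defining chain* if, for some such listing, the resulting sequence of cosets lifts to a weakly increasing sequence in $W$. We use two known facts.

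- The monomials with a defining chain form a basis of $k[Y]$ [Li].
- There is a partial order on monomials, compatible with multiplication, such that each quadratic monomial outside this basis expands in strictly greater basis monomials of the same multidegree ([C2]; [BCGM, Proposition 3.1 and Theorem 3.2]).

Assume that $(\varepsilon_i)$ is separated. Put $W_{\le j}=\bigcap_{i\le j}W_i$ and $W_{\ge j}=\bigcap_{k\ge j}W_k$. Each connected component of $\Delta\setminus\Delta_j$ misses either all $\Delta_i$ with $i<j$, or all $\Delta_k$ with $k>j$. So $W_j=W_j'\times W_j''$, with standard parabolic factors $W_j'\subset W_{\le j}$ and $W_j''\subset W_{\ge j}$.

For $\sigma\in W/W_j$ let $\underline\sigma$ and $\overline\sigma$ be its least and greatest elements. Let $x(\sigma)\in\sigma$ be the least element of $\overline\sigma W_{\le j}$. It is minimal modulo $W_j'$, so $x(\sigma)\in\underline\sigma W_j''$. We claim that, for $k\ge j$ and $\tau\in W/W_k$,
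$$\underline\sigma\le\overline\tau\iff x(\sigma)\le x(\tau).\tag{8}$$

The implication from right to left is clear. Suppose $\underline\sigma\le\overline\tau$. Then $x(\sigma)W_k=\underline\sigma W_k\le\tau$, so $x(\sigma)\le\overline\tau$. Now pass to minimal representatives modulo $W_{\le k}$. This preserves the Bruhat order, and it fixes $x(\sigma)$ because $W_{\le k}\subset W_{\le j}$. This proves (8).

For paths $\pi,\pi'$ of shapes $\varepsilon_j,\varepsilon_k$, put $p_\pi\leftarrow p_{\pi'}$ if $j\le k$ and $x(\sigma)\le x(\tau)$ for all directions $\sigma$ of $\pi$ and $\tau$ of $\pi'$. This relation is transitive and antisymmetric. By (8), its standard monomials are exactly those with a defining chain. They form a basis of $\operatorname{gr}A$, hence of $A$.

Expanding an incomparable product in $k[Y]$ gives an element $p\in N_{e_j+e_k}$. By the second fact above, rewriting with these relations always terminates. By [St, Theorem 3.12], some monomial order therefore makes the incomparable products their leading terms. Compare monomials first by $h$ and then by this order. The corresponding $\hat p$ are then straightening relations. This proves part 2.

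### Part 3

**Lemma 5.** *Suppose $\varepsilon_i-u\varepsilon_i\in\mathbb Z(\Delta\setminus\Delta_k)$ for all $u\in W_j$. Then every path from $\Delta_i$ to $\Delta_k$ meets $\Delta_j$.*

*Proof.* Otherwise take such a path $\alpha_1,\dots,\alpha_r$, without repeated nodes, avoiding $\Delta_j$. Then $u=s_{\alpha_r}\cdots s_{\alpha_1}$ lies in $W_j$. By induction on $r$, each $\alpha_t$ has a positive coefficient in $\varepsilon_i-u\varepsilon_i$. Since $\alpha_r\in\Delta_k$, this is a contradiction. ∎

The ridge data in Hp2 [CM, §§3.2, 4] provide weights $\zeta_j$ with $\zeta_j|_T=\varepsilon_j$, simple roots $\gamma_j\notin\Delta$, and elements $u_j\in W$. They satisfy
$$\zeta_j=s_{\gamma_j}u_j\zeta_{j-1},\qquad\langle\zeta_j,\gamma_j^\vee\rangle=-1,\qquad u_j\zeta_k=\zeta_k\quad(k\ge j).$$
Hence, for $j\ge2$,
$$u_j\in W_{\ge j},\qquad\varepsilon_j-u_j\varepsilon_{j-1}=-\gamma_j|_T\ \text{ is dominant}.\tag{9}$$

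So $u_j\varepsilon_{j-1}$ is antidominant for $\Delta\setminus\Delta_j$. It is therefore the lowest element of $W_j\varepsilon_{j-1}$. For $u\in W_j$ and $k>j$ we obtain
$$0\le\varepsilon_{j-1}-u\varepsilon_{j-1}\le\varepsilon_{j-1}-u_j\varepsilon_{j-1}\in\mathbb N(\Delta\setminus\Delta_k).$$
By Lemma 5, every path from $\Delta_{j-1}$ to $\Delta_k$ meets $\Delta_j$. Thus a path from $\Delta_i$ to $\Delta_k$ meets $\Delta_{i+1}$, its remainder meets $\Delta_{i+2}$, and so on. The sequence is separated, and Theorem B is proved. ∎

**Example.** The fundamental weights of $F_4$ have two separated orderings, the two linear orders along the diagram. In both, the simple root corresponding to $\varepsilon_4$ has coefficient $2-3=-1$ in $\varepsilon_4-\varepsilon_3$. It has the same coefficient in $\varepsilon_4-u\varepsilon_3$ for any $u\in W_4$. This contradicts (9). So Hp2 fails for the model varieties of $F_4$, while parts 1 and 2 of Theorem B apply to them.

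## 6. Proof of Theorem C

In $k[Y]$ the product of $V_\lambda^*$ and $V_\mu^*$ is $V_{\lambda+\mu}^*$. In $\operatorname{gr}k[Y]$ it is therefore $V_{\lambda+\mu}^*$ or zero. So the summands $V_i^*\subset\Gamma_R$ define an equivariant homomorphism $k[Y]=k[V]/N\to\Gamma_R$.

Suppose that $R$ is irreducible, or that the degree one part of $\Gamma_R$ is $\bigoplus V_i^*$. In either case this homomorphism is onto. Both rings are multiplicity free with the same summands, so it is an isomorphism. In particular $R$ is irreducible, say $R=X_w\cap X^{w'}$. We shall derive a separated ordering.

The irrelevant ideal $\mathfrak m$ of $\Gamma_R$ is the sum of the nontrivial summands. The degree one part is isomorphic to $\mathfrak m/\mathfrak m^2=\bigoplus V_i^*$. So the affine cone over $R$ is $Y\subset V\subset L(\Lambda)$.

The maximal torus $T_K$ preserves $R$, normalizes $B$ and centralizes $T$. It therefore preserves each highest weight line $k\xi_i\subset V$. So $\tau_i=[\xi_i]$ is a $T_K$-fixed point of $\mathcal F$, which we view in $W_K/W_Q$. Each $V_i$ is $T_K$-stable, with weights in $\tau_i\Lambda-\mathbb N\Delta$.

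A point of the Schubert cell of $\tau$ is represented by a nonzero vector of weight $\tau\Lambda$ plus vectors of strictly higher weights. So for $i\neq j$, the point $[\xi_i+\xi_j]\in R$ lies in the cell of $\tau_i$ or of $\tau_j$. Its $T_K$-orbit closure contains both fixed points. Hence $\tau_i$ and $\tau_j$ are comparable. Renumber so that $\tau_1<\dots<\tau_\ell$.

Fix $i<j<k$ and put
$$Z=R\cap X_{\tau_k}=X_{\tau_k}\cap X^{w'}.$$
Richardson varieties are irreducible. This is [Ku, Proposition 6.6] for the full flag variety, and it follows for $K/Q$ by projection. So the intersection $Z^\circ$ of $Z$ with the cell of $\tau_k$ is dense in $Z$.

Take a point $[g\sum c_r\xi_r]$ of $Z^\circ$, with $g\in G$. By the description of the cell, its $V_k$-component $c_kg\xi_k$ is a nonzero multiple of $\xi_k$. So $g$ lies in the parabolic subgroup of $G$ stabilizing the line $k\xi_k$. The $V_i$-component $c_ig\xi_i$ then involves only $T$-weights in $\varepsilon_i-\mathbb N(\Delta\setminus\Delta_k)$. This is a closed condition, so it holds on all of $Z$.

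The simple reflections of $W_j$ fix $\tau_j$, so they preserve $X_{\tau_j}$. For $u\in W_j$ we get $u\tau_i\in R\cap X_{\tau_j}\subset Z$. Hence $\varepsilon_i-u\varepsilon_i\in\mathbb N(\Delta\setminus\Delta_k)$. By Lemma 5 the ordering is separated, contrary to the hypothesis.

Finally, in types $D$ and $E$ none of the three end nodes lies on the path between the other two. So the fundamental weights admit no separated ordering, and the theorem applies to $k[G/U]$. ∎

## References

- **[AB]** V. Alexeev, M. Brion, *Toric degenerations of spherical varieties*, Selecta Math. 10 (2004).
- **[BCGM]** P. Bravi, R. Chirivì, J. Gandini, A. Maffei, *Standard monomial theory for wonderful varieties*, Algebr. Represent. Theory 19 (2016); arXiv:1504.02387.
- **[C1]** R. Chirivì, *LS algebras and application to Schubert varieties*, Transform. Groups 5 (2000).
- **[C2]** R. Chirivì, *Deformation and Cohen–Macaulayness of the multicone over the flag variety*, Comment. Math. Helv. 76 (2001).
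- **[CLM]** R. Chirivì, P. Littelmann, A. Maffei, *Equations defining symmetric varieties and affine Grassmannians*, Int. Math. Res. Not. (2009); arXiv:math/0703843.
- **[CM]** R. Chirivì, A. Maffei, *Plücker relations and spherical varieties: application to model varieties*, Transform. Groups 19 (2014); arXiv:1211.3918.
- **[CLS]** D. Cox, J. Little, H. Schenck, *Toric Varieties*, AMS, 2011.
- **[Gr]** F. Grosshans, *Algebraic Homogeneous Spaces and Invariant Theory*, Lecture Notes in Math. 1673, Springer, 1997.
- **[KP]** V. Kac, D. Peterson, *Infinite flag varieties and conjugacy theorems*, Proc. Natl. Acad. Sci. USA 80 (1983).
- **[KR]** G. Kempf, A. Ramanathan, *Multi-cones over Schubert varieties*, Invent. Math. 87 (1987).
- **[Ku]** S. Kumar, *Positivity in $T$-equivariant $K$-theory of flag varieties associated to Kac–Moody groups*, J. Eur. Math. Soc. 19 (2017); arXiv:1209.6422.
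- **[Li]** P. Littelmann, *Contracting modules and standard monomial theory for symmetrizable Kac–Moody algebras*, J. Amer. Math. Soc. 11 (1998).
- **[Mü]** H. Müller, *Multiprojective Seshadri stratifications for Schubert varieties and standard monomial theory*, arXiv:2409.11488.
- **[Po]** V. L. Popov, *Contraction of the actions of reductive algebraic groups*, Math. USSR-Sb. 58 (1987).
- **[St]** B. Sturmfels, *Gröbner Bases and Convex Polytopes*, AMS, 1996.
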